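\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Ekin}{\mathcal{E}_{\mathrm{kin}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\HCF}{HCF}
\DeclareMathOperator{\CH}{CH}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
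\newtheorem*{hypothesis}{Hypothesis}

\begin{document}

\title{Conley--Floer homology of nonlocal fronts using ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakker and van den Berg introduced a homology whose boundary operator counts travelling fronts of nonlocal equations such as
\[
\partial_t u = N*S(u)+\nabla F(u),\qquad u(t,x)\in\R^d .
\]
We give a short proof of their main theorem, that this homology is defined for generic perturbations, and of the accompanying Morse isomorphism and Morse inequality. Replacing all kernels by sums of exponentials turns the equation for fronts into an ordinary differential equation without changing the chain complex. The homology is then a classical Conley index. No nonlocal gluing theorem, continuation system or exponential decay estimate is needed. We also show by a planar example that the original definition of an isolating neighbourhood is too wide for $\partial^2=0$ to hold, and we supply the missing condition. It is satisfied by all isolating blocks.
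\end{abstract}

\paragraph{\footnotesize Mathematics Subject Classification.}
{\footnotesize Primary: 37L60, 45J05; Secondary: 37B30.}

\section{Introduction}

In models of neural tissue and of phase transitions, distant sites often interact through a convolution. The profile of a travelling front then solves an equation with both advanced and delayed terms. Such an equation has no well-posed initial value problem, which seems to rule out the Conley index. For some kernels, however, the obstruction is only apparent.

\begin{example}[An exponential kernel]\label{ex:exp}
Let $N(x)=\frac12e^{-|x|}$. A bounded function $u$ solves $u'+N*u+\nabla F(u)=0$ if and only if it is the first component of a bounded solution of
\[
u'=-\tfrac12(y_1+y_2)-\nabla F(u),\qquad y_1'=-y_1+u,\qquad y_2'=y_2-u .
\]
The stable variable $y_1$ records the past of $u$, and the unstable variable $y_2$ its future.
\end{example}

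For general symmetric kernels, Bakker and van den Berg \cite{BvdB} work without any phase space. They build a Floer theory, using the Lyapunov function of Bakker and Scheel \cite{BS} and the spectral flow formula of Faye and Scheel \cite{FS}. We show that Example~\ref{ex:exp} is already general enough.

The ingredients have a history. The passage from exponential kernels to differential equations is the linear chain trick \cite{MacD}; see \cite{FH} for its use with fronts and \cite{IT} for the approximation of general kernels. Boyd and Chua \cite{BC} approximated nonlinear operators with fading memory by linear systems with a polynomial output. Conley indices of finite-dimensional approximations, corrected by a shift in degree, go back to \cite{CZ,GIP}, and were applied to elliptic problems on cylinders in \cite{FSV}. They are compared with infinite-dimensional Morse complexes in \cite{IRSSV,LM}, the works closest to ours in method. Those papers project an equation onto subspaces, whereas here the approximation adds variables.

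\subsection{Outline of main results}

We consider bounded solutions $u:\R\to\R^d$ of
\begin{equation}\label{eq:main}
u'+\Phi(u)+\Psi(u)=0,\qquad \Phi(u)=\nabla_gS(u)^T\,\mu*S(u)+\nabla_gF(u).
\end{equation}
Here $\mu$ is a symmetric kernel, continuous or discrete, and $\Psi$ is a perturbation from the space constructed in \cite{BvdB}. On constant functions $\Phi$ is the gradient of a function $h$.

\paragraph{Chain complex.}
Fix an isolating set $E$ of trajectories. The critical points of $h$ in $E$, graded by Morse index, generate a vector space over $\Z_2$. The operator $\partial$ counts the solutions in $E$ which lower the index by one. The main result combines Theorems~\ref{thm:open}, \ref{thm:generic} and~\ref{thm:main}.

\begin{theorem*}
Let $h$ be a Morse function and let $E$ be isolating for $\Phi$. The $E$-stable, $E$-tame perturbations form an open set containing $0$, and a residual subset of them is transverse up to index $2$. For each $\Psi$ in this subset $\partial_n\partial_{n+1}=0$, so that
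\[
\HCF_n(E,\Phi,\Psi;\Z_2)=\ker\partial_n/\im\partial_{n+1}
\]
is defined. For small $\Psi$ these groups do not depend on $\Psi$, up to isomorphism, and they are invariant under continuation of $\Phi$.
\end{theorem*}

\paragraph{A necessary correction.}
Our isolating sets satisfy one condition, (I2) in Definition~\ref{def:iso}, which is absent from \cite{BvdB}. (We refer throughout to the arXiv version of that paper.) Without it the theorem is false. The original definition admits unions of isolating neighbourhoods, and in Example~\ref{ex:counter} such a union has $\partial^2\neq0$ for all small generic $\Psi$. The argument in \cite[\S5.4]{BvdB} tacitly assumes that a solution glued from two solutions in $E$ again lies in $E$, and (I2) guarantees this. We add no other hypothesis. Condition (I2) holds automatically for isolating blocks, and hence for the neural field and reaction-diffusion examples of \cite{BvdB}.

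\paragraph{Morse isomorphism and forcing.}
The other two principal results of \cite{BvdB} follow quickly; see Theorems~\ref{thm:block} and~\ref{thm:forcing}. In the first we can drop the assumption that the nonlocal term is small.

\begin{theorem*}
If $B$ is an isolating block for $\Phi$, then $\HCF_*(E(B),\Phi;\Z_2)\cong H_*(B,\partial B_-;\Z_2)$. For any isolating $E$, with $h$ not necessarily Morse,
\begin{multline*}
2\cdot\#\{\text{fronts in $E$, up to translation}\}\\
\ge\#\{\text{hyperbolic constant solutions in $E$}\}-\rank\HCF_*(E,\Phi;\Z_2).
\end{multline*}
\end{theorem*}

\paragraph{Method.}
Fronts of index one are regular zeros of a Fredholm map, so they survive when the kernels are approximated by sums of exponentials. The complex of \eqref{eq:main} is therefore equal to the complex of a flow in some $\R^m$, to which finite-dimensional Conley theory applies. This replaces the gluing of broken solutions and the continuation systems of \cite{BvdB}. We never study moduli spaces of index two. Separately, the elementary inequality \eqref{eq:basic} replaces both the theory of decay rates and the decomposition into energy quanta in \cite[\S\S4.2--4.3]{BvdB}. Besides textbook analysis and the Sard--Smale theorem, we quote only the facts (O) and (C1)--(C3) about ordinary differential equations stated below. No result of \cite{BvdB} is used.

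\paragraph{Outline of the paper.}
Section~\ref{sec:setup} contains the definitions. Sections~\ref{sec:functional} and~\ref{sec:hetero} treat the linearisation and the heteroclinic solutions, and Section~\ref{sec:generic} the genericity of transverse perturbations. The reduction to ordinary differential equations is carried out in Section~\ref{sec:homology}. Section~\ref{sec:morse} gives the Morse isomorphism and the counterexample, and Section~\ref{sec:forcing} the Morse inequality.

\section{Problem setup}\label{sec:setup}

Apart from (I2), the notions in this section come from \cite{BvdB}. We write $\|\cdot\|_p$ for the $L^p$ norm and $\tau\cdot u=u(\,\cdot+\tau)$. Solutions are always bounded and $C^1$, and homology has coefficients in $\Z_2$.

\subsection{The equations}

\begin{hypothesis}
The maps $S:\R^d\to\R^D$ and $F:\R^d\to\R$ are $C^4$. The metric is $g_z(v,w)=v\cdot G(z)w$, where $G$ is $C^3$, symmetric and positive definite. The kernel $\mu$ is an even measure on $\R$ with values in the symmetric $D\times D$ matrices, and $\int(1+|y|)\,d|\mu|(y)<\infty$.
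\end{hypothesis}

This includes the exponentially localised kernels of \cite{BvdB}. Put
\[
M=\nabla_gS^T=G^{-1}DS^T,\qquad \widetilde N=\mu(\R),\qquad h=\tfrac12S\cdot\widetilde NS+F .
\]
Then $\Phi(z)=\nabla_gh(z)$ for constant $z$. A critical point of $h$ is \emph{hyperbolic} if it is nondegenerate, and $m_h(z)$ denotes its Morse index. We assume that $h$ is a Morse function unless we say otherwise; when it is not, $\Psi=0$. The kinetic energy is $\Ekin(u)=\frac12\int g_u(u',u')\,dx$.

\subsection{The perturbations}

For $z\in\crit h$ let $3\rho(z)$ be the distance to the nearest other critical point. For integers $\ell\ge1$ set
\[
\sigma_{\ell,z}(w)=\chi\Big(\ell\big[1-(2|w-z|/\rho(z)-3)^2\big]\Big),
\]
where $\chi(t)=e^{-1/t}$ for $t>0$ and $\chi(t)=0$ otherwise. Thus $0\le\sigma_{\ell,z}\le1$, and $\sigma_{\ell,z}>0$ precisely on the annulus $\rho(z)<|w-z|<2\rho(z)$. Let $\theta=(\ell,z_1,z_2)$ range over the triples with distinct $z_1,z_2\in\crit h$. Given kernels $\alpha_\theta:\R^2\to\R^d$, define
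\[
\Psi(u)(x)=\sum_\theta\int_{\R^2}\alpha_\theta(\xi)\,\sigma_{\ell,z_1}(u(x-\xi_1))\,\sigma_{\ell,z_2}(u(x-\xi_2))\,d\xi .
\]
If there are no such triples, then $\Psi=0$. For a fixed $\eta_0>0$, the separable Banach space $\bPsi_h$ is defined by the norm $\sum_\theta\ell^3\int e^{\eta_0|\xi|}(|\alpha_\theta|+|D\alpha_\theta|)\,d\xi$. Except in Section~\ref{sec:generic}, we only require finiteness of the weaker norm
\[
[\Psi]=\sum_\theta\ell^3\int(1+|\xi|)\,|\alpha_\theta|\,d\xi .
\]

Let $V_z$ be the closed ball of radius $\min\{1,\rho(z)\}$ about $z\in\crit h$. These balls are disjoint, and every $\sigma_{\ell,z'}$ vanishes on all of them. Only finitely many annuli meet a given bounded set, because $3\rho(z)\le|z-z_0|$ for a fixed critical point $z_0$ and all $z\ne z_0$. Hence $\|\sigma_{\ell,z}\|_{C^3}\le C\ell^3$ on that set, uniformly in $z$.

We abbreviate $P=\Phi+\Psi$ and call a solution of $u'+P(u)=0$ a \emph{solution for $P$}. The restriction of $P$ to constants is a map $p:\R^d\to\R^d$, equal to $\nabla_gh$ on each $V_z$.

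\subsection{Isolating sets and the chain complex}

A \emph{$\delta$-approximate solution} is a bounded $C^1$ function with $\|u'+P(u)\|_\infty\le\delta$. For a set $U$ of functions, $\Inv(U,P)$ is the set of solutions for $P$ all of whose translates lie in $U$. From now on $E\subset C^1_\loc(\R,\R^d)$ is translation invariant, with $R_E=\sup_{u\in E}\|u\|_\infty<\infty$.

\begin{definition}[Isolating sets]\label{def:iso}
The set $E$ is \emph{isolating} for $P$, and $\Psi$ is \emph{$E$-stable}, if for some $\delta>0$:
\begin{itemize}
\item[(I1)] every $\delta$-approximate solution in the $C^1_\loc$ closure of $E$ lies in $E$;
\item[(I2)] there is an open set $W\subset C^0_\loc(\R,\R^d)$ containing $\Inv(E,P)$ such that every $\delta$-approximate solution with all its translates in $W$ lies in $E$.
\end{itemize}
\end{definition}

An isolating trajectory neighbourhood in \cite[\S4.4]{BvdB} is a set $E$ which satisfies (I1), is open in $W^{1,\infty}$, and has the same closure in $W^{1,\infty}$ as in $C^1_\loc$. We do not need the last two properties. Condition (I2) is a robust way of saying that $\Inv(E,P)$ is isolated, in Conley's sense, for the flow of translations.

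\begin{definition}[Tame perturbations]
We call $\Psi$ \emph{$E$-tame} if
\begin{itemize}
\item[(T1)] every zero of $p$ with $|z|\le R_E$ is a critical point of $h$;
\item[(T2)] for some $\beta\in(0,1)$ and $\delta>0$, all $\delta$-approximate solutions $u\in E$ satisfy $\int|g_u(\Psi(u),u')|\,dx\le\beta\,\Ekin(u)$.
\end{itemize}
\end{definition}

A solution is \emph{connecting} if it tends to critical points $z_\pm$ as $x\to\pm\infty$; constant critical points are included. Its \emph{index} is $m_h(z_-)-m_h(z_+)$, and its \emph{orbit} is the set of its translates.

\begin{definition}[Transverse perturbations]
We call $\Psi$ \emph{transverse up to index $k$} on $E$ if
\[
T_u=\partial_x+DP(u):W^{1,2}\to L^2
\]
is onto for each connecting solution $u\in E$ of index at most $k$.
\end{definition}

Let $C_n$ be the $\Z_2$-vector space with basis the critical points in $E$ of Morse index $n$. Define $\partial_n:C_n\to C_{n-1}$ by $\partial_nz=\sum n(z,z')z'$, where $n(z,z')$ is the number of orbits in $E$ from $z$ to $z'$, modulo $2$. We shall prove that these numbers of orbits are finite.

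\section{Functional properties}\label{sec:functional}

All terms of $P$ can be handled at once by writing
\begin{equation}\label{eq:rep}
P(u)(x)=\int_\Omega\phi_\kappa\big(u(x),u(x-a_\kappa),u(x-b_\kappa)\big)\,d\kappa,\qquad
\int_\Omega(1+|a_\kappa|+|b_\kappa|)\,\|\phi_\kappa\|_{C^3}\,d\kappa<\infty .
\end{equation}
The measure space $\Omega$ consists of a point for $\nabla_gF$, the line with the measure $|\mu|$, and one plane for each $\theta$. The $C^3$ norms are taken over any fixed ball. The integral of $\|\phi_\kappa\|_{C^3}$ is at most $C(1+|\mu|(\R)+[\Psi])$.

\subsection{Compactness}

Fix $R>R_E$, and then $\Lambda>\sup\{\|P(u)\|_\infty:\|u\|_\infty\le R\}$. In each argument below $|\mu|(\R)$ and $[\Psi]$ stay bounded, so one $\Lambda$ serves for all equations in that argument. Let $X$ be the set of $\Lambda$-Lipschitz functions with $\|u\|_\infty\le R$. With locally uniform convergence it is a compact metrisable space.

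A \emph{field} is a map of the form $Q(u)(x)=q(x\cdot u)$ with $q\in C(X,\R^d)$. Fields carry the supremum norm $\|Q\|_X$, and their solutions are sought in $X$. By \eqref{eq:rep} and dominated convergence, $P$ is a field. A closed set $U\subset X$ on which $|u(0)|<R$ \emph{isolates} $Q$ if $\|Q\|_X<\Lambda$ and $\Inv(U,Q)\subset\inter U$.

\begin{lemma}\label{lem:compact}
\begin{enumerate}
\item If $Q_n\to Q$ and $u_n\in X\cap C^1$ satisfy $\|u_n'+Q_n(u_n)\|_\infty\to0$, then a subsequence converges in $C^1_\loc$ to a solution for $Q$.
\item If $U$ isolates $Q$, then $\Inv(U,\widetilde Q)$ lies in any given neighbourhood of $\Inv(U,Q)$ for $\widetilde Q$ near $Q$. In particular $U$ isolates $\widetilde Q$.
\item If $E$ is isolating for $P$, then some $U$ isolates $P$ and satisfies $\Inv(U,Q)=\Inv(E,Q)$ for all $Q$ near $P$. Moreover, $E$ remains isolating under changes of $P$ that are uniformly small on $\{\|u\|_\infty\le R\}$.
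\end{enumerate}
\end{lemma}

\begin{proof}
If $u_n\to u$ in $X$, then $Q_n(u_n)\to Q(u)$ locally uniformly. This gives (1), and (2) follows. For (3) we may assume that $|u(0)|<R$ on $W$. By (1) and (I1), $\Inv(E,P)$ is compact, and $\Inv(E,Q)$ lies in any given neighbourhood of it for $Q$ near $P$. Take for $U$ a closed neighbourhood of $\Inv(E,P)$ in $X$ contained in $W$. Then $\Inv(E,Q)\subset\inter U$, while $\Inv(U,Q)\subset E$ by (I2). The last assertion holds with the same $W$ and with $\delta/2$.
\end{proof}

\subsection{Path spaces}

Since $\|u(\,\cdot-a)-u\|_2\le|a|\,\|u'\|_2$, Minkowski's inequality and \eqref{eq:rep} give
\begin{equation}\label{eq:basic}
\|P(u)-p(u)\|_2\le C\|u'\|_2\qquad\text{for }\|u\|_\infty\le R .
\end{equation}
Here $p(u)$ is the function $x\mapsto p(u(x))$. If $\calA(u)$ is the set of $x$ for which $u(x)$ lies in no ball $V_z$, then likewise
\begin{equation}\label{eq:sojourn}
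\|\Psi(u)\|_2\le[\Psi]\,|\calA(u)|^{1/2}.
\end{equation}

For $z_\pm\in\crit h$, let $\calP(z_-,z_+)$ be the set of $u$ with $u'\in L^2(\R)$ and $u-z_\pm\in L^2(\R_\pm)$. It is an affine space over $W^{1,2}$. As $p(z_\pm)=0$, \eqref{eq:basic} shows that $P$ maps it into $L^2$. Differentiation under the integral in \eqref{eq:rep} gives, for $1\le k\le3$, multilinear maps which depend continuously on $u\in L^\infty$ and satisfy
\[
\|D^kP(u)[w_1,\dots,w_k]\|_2\le C\|w_1\|_2\|w_2\|_\infty\cdots\|w_k\|_\infty .
\]
Since $W^{1,2}\subset L^2\cap L^\infty$ and $\Psi$ enters linearly, the map $(u,\Psi)\mapsto u'+P(u)$ is $C^3$ from $\calP(z_-,z_+)\times\bPsi_h$ to $L^2$. The case $k=2$ also gives
\begin{equation}\label{eq:lip}
\|DP(u)-DP(v)\|_{L^2\to L^2}\le C\|u-v\|_\infty\qquad\text{for }\|u\|_\infty,\|v\|_\infty\le R,
\end{equation}
where $C$ depends on the kernels only through bounds for $|\mu|(\R)$ and $[\Psi]$.

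\subsection{Fredholm indices}

Let $k(A)$ denote the unstable dimension of a hyperbolic matrix $A$. We use the following standard facts \cite{Palmer,AM}.
\begin{itemize}
\item[(O)] For a constant matrix $A$, the operator $\partial_x-A:W^{1,2}\to L^2$ is invertible if and only if $A$ is hyperbolic. If $A(x)$ is continuous with hyperbolic limits $A_\pm$, the operator is Fredholm of index $k(A_-)-k(A_+)$. If it is the linearisation along an orbit between hyperbolic equilibria, it is onto if and only if the unstable and stable manifolds meet transversely along that orbit.
\end{itemize}
We shall also use the homotopy
\begin{equation}\label{eq:homotopy}
tP+(1-t)\nabla_gh,\qquad 0\le t\le1 .
\end{equation}
It stays within our class of equations, with kernel $t\mu+(1-t)\widetilde N\delta_0$, perturbation $t\Psi$, and the same $h$.

\begin{lemma}\label{lem:fredholm}
For $z\in\crit h$ the operator $T_z$ is invertible. For $u\in\calP(z_-,z_+)$ the operator $T_u$ is Fredholm of index $m_h(z_-)-m_h(z_+)$.
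\end{lemma}

\begin{proof}
We have $D\Psi(z)=0$, so $G(z)T_z$ has the Fourier symbol
\[
i\zeta G(z)+D^2h(z)+DS(z)^T\big(\hat\mu(\zeta)-\hat\mu(0)\big)DS(z).
\]
The last two terms are real, symmetric, bounded and continuous in $\zeta$. The symbol is invertible at $\zeta=0$ because $z$ is hyperbolic, and for $\zeta\ne0$ because its imaginary part is definite. Its inverse is $O(1/|\zeta|)$. Hence $T_z$ is invertible.

Choose smooth $\chi_\pm$ with $\chi_-+\chi_+=1$, such that $\chi_+=0$ on $(-\infty,0]$ and $\chi_+=1$ on $[1,\infty)$. By \eqref{eq:rep}, $T_{z_\pm}\chi_\pm-\chi_\pm T_u$ is an absolutely convergent superposition of operators $w\mapsto c(x)w(x-a)$, where $c$ is bounded and tends to $0$ at both ends. Each of these is compact from $W^{1,2}$ to $L^2$ by Rellich's theorem. So is the superposition, by dominated convergence along weakly null sequences. Therefore
\[
\|w\|_{W^{1,2}}\le C\sum_\pm\|T_{z_\pm}\chi_\pm w\|_2\le C\|T_uw\|_2+C\sum_\pm\|(T_{z_\pm}\chi_\pm-\chi_\pm T_u)w\|_2 ,
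\]
and $T_u$ is semi-Fredholm. This holds all along \eqref{eq:homotopy}, so the index is constant in $t$. At $t=0$ it is given by (O).
\end{proof}

\subsection{Convergence of kernels}

Put $K_\mu(t)=\int(\mathbf 1_{y\le t}-\mathbf 1_{0\le t})\,d\mu(y)$. Then
\begin{equation}\label{eq:K}
\|K_\mu\|_1\le\int|y|\,d|\mu|,\qquad \mu*s=\widetilde Ns+K_\mu*s' .
\end{equation}
Let $P_n$ have kernel $\mu_n$ and perturbation $\Psi_n$, with the same $S$, $g$, $F$, $\widetilde N$, and hence the same $h$, as $P$. We write $P_n\Rightarrow P$ if
\[
\sup_n|\mu_n|(\R)<\infty,\qquad\|K_{\mu_n}-K_\mu\|_1\to0,\qquad[\Psi_n-\Psi]\to0 .
\]
In this case $\|P_n-P\|_X\to0$, and for each Lipschitz $v\in\calP(z_-,z_+)$,
\begin{equation}\label{eq:conv}
\|P_n(v)-P(v)\|_2\to0,\qquad\|DP_n(v)-DP(v)\|_{W^{1,2}\to L^2}\to0 .
\end{equation}
Indeed, \eqref{eq:K} gives $\Phi_n(u)-\Phi(u)=M(u)\,(K_{\mu_n}-K_\mu)*(S(u))'$, and Young's inequality applies to this expression and to its derivative at $v$. The contribution of $\Psi_n-\Psi$ is $O([\Psi_n-\Psi])$.

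\section{Heteroclinic solutions}\label{sec:hetero}

\subsection{Gradient-like behaviour}

The Lyapunov function in the next proof is that of \cite{BS,BvdB}. We write $\alpha(u),\omega(u)\subset\R^d$ for the sets of limit points of $u(x)$ as $x\to-\infty$ and $x\to\infty$.

\begin{lemma}\label{lem:energy}
Let $u$ be a solution with $\Psi(u)\in L^1(\R_+)$; if $\Psi=0$, then $h$ need not be Morse. Then $u'\in L^2(\R_+)$, $u'(x)\to0$ as $x\to\infty$, and $\omega(u)$ is a connected set of critical points on which $h$ is constant. The same holds at $-\infty$. If $\Psi(u)\in L^1(\R)$, then
\begin{equation}\label{eq:energy}
\int_\R g_u(u'+\Psi(u),u')\,dx=h(\alpha(u))-h(\omega(u)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rep}, $u$, $u'$ and $\Psi(u)$ are bounded and Lipschitz. With $s=S(u)$, the function
\[
\calL(x)=\tfrac12s(x)\cdot(\mu*s)(x)+F(u(x))-\tfrac12\int_\R\int_x^{x+y}s(t-y)\cdot\mu(dy)\,s'(t)\,dt
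\]
is bounded. Since $\mu$ is even and symmetric, the last term, with its sign, has derivative $\frac12s'\cdot\mu*s-\frac12s\cdot\mu*s'$. Hence
\[
\calL'=s'\cdot\mu*s+DF(u)u'=g_u(\Phi(u),u')=-g_u(u'+\Psi(u),u').
\]
It follows that $u'\in L^2(\R_+)$ and that $\calL$ has a limit at $+\infty$. Being Lipschitz, $u'$ and $\Psi(u)$ tend to $0$, and so does $\Phi(u)$. By dominated convergence, $\Phi(u)-\nabla_gh(u)$ and $\calL-h(u)$ tend to $0$ as well. All assertions follow.
\end{proof}

\begin{lemma}\label{lem:ends}
\begin{enumerate}
\item A solution which stays in $V_z$ on a half-line tends to $z$ at that end.
\item A connecting solution with $z_-=z_+$ and $\Psi(u)=0$ is constant. In particular, so is any solution with values in $V_z$.
\item A connecting solution satisfies \eqref{eq:energy}, lies in $\calP(z_-,z_+)$, and has $u'\in\ker T_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u(x)\in V_z$ for $x\ge0$, then $|\Psi(u)(x)|\le\sum_\theta\int_{\xi_1>x}|\alpha_\theta|\,d\xi$, which is integrable over $\R_+$. So Lemma~\ref{lem:energy} gives (1) and (2), and shows that a connecting solution satisfies \eqref{eq:energy} and has $u'\in L^2$. Then $p(u)\in L^2$ by \eqref{eq:basic}. Since $|p(w)|\ge c|w-z_\pm|$ near $z_\pm$, we get $u\in\calP(z_-,z_+)$. Finally $u''=-DP(u)u'\in L^2$.
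\end{proof}

Let $H$ denote the set of connecting solutions for $P$ in $E$.

\begin{lemma}\label{lem:H}
Suppose that $E$ satisfies (I1) and that $\Psi$ is $E$-tame. Then $H$ is compact, and $h(z_-)>h(z_+)$ for each of its nonconstant elements. If $\Psi=0$, then $H=\Inv(E,\Phi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy} and (T2), $\Ekin(u)\le h(z_-)-h(z_+)$ on $H$. A limit $u$ of elements of $H$ is therefore a solution in $E$ of finite energy. As in the proof of Lemma~\ref{lem:energy}, $u'$ and then $p(u)$ tend to $0$ at both ends. By (T1), the connected sets $\alpha(u)$ and $\omega(u)$ lie in the discrete set $\crit h$, so $u\in H$. The last statement follows from Lemma~\ref{lem:energy}.
\end{proof}

\subsection{Breaking and persistence}

The next two lemmas are standard arguments of Morse theory, stated for a varying equation. The constant sequence $P_n=P$ is allowed.

\begin{lemma}\label{lem:chain}
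Let $H$ be as in Lemma~\ref{lem:H} and let $P_n\Rightarrow P$. Let $u_n\in X$ be solutions for $P_n$, and suppose that every limit point of every sequence of translates $\tau_n\cdot u_n$ lies in $H$. Then along a subsequence one of the following holds.
\begin{enumerate}
\item Each $u_n$ is a constant critical point.
\item There are nonconstant $v_1,\dots,v_k\in H$, with $v_j$ connecting $z_{j-1}$ to $z_j$, such that each $u_n$ connects $z_0$ to $z_k$. If $k=1$, then suitable translates of $u_n$ converge uniformly to $v_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to subsequences freely. Unless (1) holds, Lemma~\ref{lem:ends} provides $x_n$ such that $u_n(x_n)$ lies in no $\inter V_z$. Then $x_n\cdot u_n$ converges to a nonconstant $v\in H$. Let $z$ be its limit at $+\infty$, and choose $T$ with $v([T,\infty))\subset\inter V_z$.

If $u_n$ stays in $V_z$ on $[x_n+T,\infty)$, then it tends to $z$ by Lemma~\ref{lem:ends}, and we stop. Otherwise let $x_n'$ be the first time after $x_n+T$ at which $u_n$ meets $\partial V_z$. Then $x_n'-x_n\to\infty$, so $x_n'\cdot u_n$ converges to an element of $H$ which lies in $V_z$ on $\R_-$ and on $\partial V_z$ at $0$. It is nonconstant and starts at $z$, and we repeat the step with it. Since $h$ decreases at each step and $E$ contains finitely many critical points, the process stops. The same construction towards $-\infty$ completes the chain.

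Let $k=1$ and $|t_n|\to\infty$. Any limit point of $(x_n+t_n)\cdot u_n$ is a solution with values in $V_{z_0}$ if $t_n\to-\infty$, or in $V_{z_1}$ if $t_n\to\infty$. It therefore equals $z_0$ or $z_1$, respectively. So $x_n\cdot u_n\to v_1$ uniformly.
\end{proof}

\begin{lemma}\label{lem:persist}
Let $v\in H$ have index one, with $T_v$ onto, and let $P_n\Rightarrow P$. For large $n$ there are connecting solutions $v_n$ for $P_n$, with surjective linearisation, such that $\|v_n-v\|_{W^{1,2}}\to0$. If solutions $u_n$ for $P_n$ have the same limits as $v$ and converge to $v$ uniformly, then $u_n$ is a translate of $v_n$ for large $n$.
\end{lemma}

\begin{proof}
Translate $v$ so that $v'(0)\ne0$. Define maps $W^{1,2}\to L^2\times\R$ by
\[
\calF_n(w)=\big((v+w)'+P_n(v+w),\ v'(0)\cdot w(0)\big),\qquad Jw=\big(T_vw,\ v'(0)\cdot w(0)\big).
\]
The kernel of $T_v$ is spanned by $v'$, so $J$ is invertible. By \eqref{eq:lip} and \eqref{eq:conv}, for small $\varepsilon$ and large $n$ we have $\|\mathrm{id}-J^{-1}D\calF_n(w)\|\le\frac12$ on the convex set $\{w\in W^{1,2}:\|w\|_\infty\le\varepsilon\}$. Thus $\calF_n$ is injective there, with invertible derivative. Moreover $\calF_n(0)\to0$ by \eqref{eq:conv}. So $w\mapsto w-J^{-1}\calF_n(w)$ is a contraction of the $W^{1,2}$ ball of radius $2\|J^{-1}\calF_n(0)\|$. Its fixed point $w_n$ gives $v_n=v+w_n$.

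Given $u_n$, the intermediate value theorem yields $\tau_n\to0$ with $v'(0)\cdot(u_n(\tau_n)-v(0))=0$. Then $\tau_n\cdot u_n-v$ lies in $W^{1,2}$ by Lemma~\ref{lem:ends}, is a zero of $\calF_n$, and tends to $0$ uniformly. By injectivity it equals $w_n$.
\end{proof}

\section{Generic properties of $\Psi$}\label{sec:generic}

\begin{theorem}\label{thm:open}
The $E$-stable perturbations and the $E$-tame perturbations form open subsets of $\bPsi_h$. If $E$ is isolating for $\Phi$, both contain $0$.
\end{theorem}

\begin{proof}
Stability is open by Lemma~\ref{lem:compact}(3), and $0$ is clearly tame. Let $\Psi$ be tame. By (T1), $|p|\ge c>0$ on the compact set $\{|w|\le R_E\}\setminus\bigcup_z\inter V_z$. Hence (T1) persists when we add a small $\Psi_1$ to $\Psi$.

Decrease $\delta$ in (T2) so that $\delta\le c/2$. If $u\in E$ is a $\delta$-approximate solution for $P$, then
\[
c/2\le|u'|+|P(u)-p(u)|\qquad\text{on }\calA(u).
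\]
Squaring, integrating and using \eqref{eq:basic} gives $|\calA(u)|\le C\|u'\|_2^2$. By \eqref{eq:sojourn},
\[
\int|g_u(\Psi_1(u),u')|\,dx\le C\,[\Psi_1]\,\Ekin(u).
\]
For small $\Psi_1$, every $\delta/2$-approximate solution for $P+\Psi_1$ is a $\delta$-approximate solution for $P$. So (T2) holds for $\Psi+\Psi_1$, with $\delta/2$ and $\beta+C[\Psi_1]<1$.
\end{proof}

The residual set in the next theorem does not depend on $E$. The density step is the argument for Wiener's theorem on translates in $L^2$.

\begin{theorem}\label{thm:generic}
For all $\Psi$ in a residual subset of $\bPsi_h$, the operator $T_u$ is onto for every connecting solution $u$ of index at most $2$.
\end{theorem}

\begin{proof}
Fix critical points $z_\pm$. We claim that the $C^3$ map $(u,\Psi)\mapsto u'+P(u)$ on $\calP(z_-,z_+)\times\bPsi_h$ has surjective derivative at each zero. For constant $u$ this follows from Lemma~\ref{lem:fredholm}.

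For nonconstant $u$ there is a $\theta=(\ell,z_1,z_2)$ such that neither of the functions $s_i=\sigma_{\ell,z_i}(u)$ vanishes identically. Indeed, if $z_-\ne z_+$, then $u$ crosses the annuli about both points. If $z_-=z_+$, then $\Psi(u)\ne0$ by Lemma~\ref{lem:ends}(2). The $s_i$ are continuous and compactly supported. Choose $a$ with $s=s_1\,s_2(\,\cdot-a)\not\equiv0$.

The range of the derivative contains that of $T_u$, so it is closed. Let $w\in L^2$ be orthogonal to it. Varying $\alpha_\theta$ over all test functions gives
\[
\int w(x)\,s_1(x-\xi_1)\,s_2(x-\xi_2)\,dx=0\qquad\text{for all }\xi\in\R^2 .
\]
So each component of $w$ is orthogonal to all translates of $s$, that is, $\hat w\,\overline{\hat s}=0$. As $\hat s$ is entire and not identically zero, $w=0$. This proves the claim.

Since $T_u$ is Fredholm, the zero set is a separable $C^3$ Banach manifold, and its projection to $\bPsi_h$ is Fredholm of index $m_h(z_-)-m_h(z_+)$. The regular values of the projection are those $\Psi$ for which all $T_u$ are onto. By the Sard--Smale theorem \cite{Smale} they form a residual set when the index is less than $3$. Now intersect over the countably many pairs $z_\pm$, and use Lemma~\ref{lem:ends}(3).
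\end{proof}

\section{Conley--Floer homology}\label{sec:homology}

We need three classical facts about $C^3$ vector fields on Euclidean space. Write $\CH_*(I)$ for the homology Conley index of an isolated invariant set $I$.
\begin{itemize}
\item[(C1)] If $\bigcup_t\{t\}\times I_t$ is an isolated invariant set of a continuous family of flows, $t\in[0,1]$, then $\CH_*(I_0)\cong\CH_*(I_1)$. For an isolating block $B$ with exit set $\partial B_-$, the index is $H_*(B,\partial B_-)$.
\item[(C2)] Taking the product with a hyperbolic linear flow $y'=Ay$ raises degrees by $k(A)$.
\item[(C3)] Let $I$ consist of finitely many hyperbolic equilibria, graded by unstable dimension, and of orbits between them which lower the grading. Suppose that the orbits which lower it by one are transverse and finite in number. Then counting these orbits modulo $2$ defines a differential whose homology is $\CH_*(I)$.
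\end{itemize}
For (C1) and (C2) see \cite{Conley,Sal85}. Fact (C3) is the usual relation between the Morse complex and the Conley index \cite{Floer,McCord,Sal90}. In the form stated, it comes from filtering an index pair by the grading. Each layer has homology in a single degree, McCord's theorem \cite{McCord} identifies the connecting maps with the orbit counts, and one concludes as for cellular homology.

\subsection{Finite-dimensional models}

\begin{definition}[Models]
A \emph{model} consists of a hyperbolic $m\times m$ matrix $A$ and $C^3$ maps $b:\R^d\to\R^m$ and $f:\R^d\times\R^m\to\R^d$. For bounded continuous $u$, let $Yu$ be the unique bounded solution of $y'=Ay+b(u)$. The \emph{field of the model} is $Q(u)=f(u,Yu)$.
\end{definition}

The function $Yu$ is the convolution of $b(u)$ with an integrable kernel, so $Q$ is indeed a field. The bounded solutions of the ordinary differential equation
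\begin{equation}\label{eq:ode}
u'=-f(u,y),\qquad y'=Ay+b(u)
\end{equation}
are exactly the pairs $(u,Yu)$ with $u$ bounded and $u'+Q(u)=0$.

Part (1) of the next lemma is a two-sided version of the theorem of Boyd and Chua \cite{BC}.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item Fields with a model are dense in the space of all fields.
\item For each $P=\Phi+\Psi$ there are $P_n\Rightarrow P$ such that every $P_n$ has a model.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $j\ge1$ let $e_j^\pm(t)=e^{-j|t|}\mathbf 1_{\pm t>0}$. For bounded $s$, the function $y=e_j^\pm*s$ is the bounded solution of $\pm y'=-jy+s$. So any $C^3$ function of $u$ and of finitely many convolutions $e_j^\pm*s(u)$, with $s\in C^3$, has a model.

The $e_j^\pm$ span a dense subspace of $L^1((1+|t|)dt)$. To see this, suppose $\varphi\in L^\infty$ and $\int_0^\infty\varphi(t)(1+t)e^{-jt}dt=0$ for all $j\ge1$. Then the finite measure $\varphi(t)(1+t)e^{-t}dt$ annihilates all polynomials in $e^{-t}$, so $\varphi=0$ on $\R_+$ by Weierstrass' theorem. The same holds on $\R_-$.

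In particular, the functionals $u\mapsto(e_j^\pm*u)(0)$ separate the points of $X$. The Stone--Weierstrass theorem gives (1).

For (2), first convolve $\mu$ with the uniform probability density on $[-1/n,1/n]$. This does not increase $|\mu|(\R)$, and changes $K_\mu$ by at most $|\mu|(\R)/n$ in $L^1$. Approximate the resulting density within $1/n$ in $L^1((1+|t|)dt)$ by a combination of the $e_j^\pm$ with matrix coefficients. Average this over reflection and transposition, and add a matrix multiple of $\delta_0$ to restore the total mass $\widetilde N$. The result is $\mu_n$, and $K_{\mu_n}\to K_\mu$ in $L^1$ by \eqref{eq:K}.

To obtain $\Psi_n$, keep finitely many $\theta$, and approximate each $\alpha_\theta$ in $L^1((1+|\xi|)d\xi)$ by a combination of products $e_i^\pm(\xi_1)e_j^\pm(\xi_2)$. Then $\Psi_n(u)$ is a quadratic polynomial in finitely many convolutions $e_j^\pm*\sigma_{\ell,z}(u)$.
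\end{proof}

\subsection{The Conley index of a field}

\begin{lemma}\label{lem:index}
To the fields $Q$ isolated by $U$ one can assign graded vector spaces $\CH_*(U,Q)$, up to isomorphism, with the following properties.
\begin{enumerate}
\item If $Q$ has a model $(A,b,f)$, then $I=\{(u(0),Yu(0)):u\in\Inv(U,Q)\}$ is an isolated invariant set of \eqref{eq:ode}, and $\CH_*(U,Q)\cong\CH_{*+k(A)}(I)$.
\item $\CH_*(U,Q)$ is locally constant in $Q$, and depends on $U$ only through $\Inv(U,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider models $(A,b_t,f_t)$, affine in $t\in[0,1]$, whose fields $Q_t$ are all isolated by $U$. The set $\Sigma$ of pairs $(t,u)$, with $u\in X$ a solution for $Q_t$, is compact. The map $e(t,u)=(t,u(0),Y_tu(0))$ is continuous on $\Sigma$, and injective by uniqueness for \eqref{eq:ode}. So it is a homeomorphism onto its image. The compact set $\bigcup_t\{t\}\times I_t$ therefore has a compact neighbourhood $N$ on which $|u|<R$ and $|f_t|<\Lambda$, and for which $e^{-1}(N)\subset[0,1]\times U$. A complete orbit in $N$ is bounded, so it has the form $(t,u,Y_tu)$. Here $u\in X$, and all translates of $u$ lie in $U$. Thus $N$ isolates $\bigcup_t\{t\}\times I_t$, and $\CH_*(I_0)\cong\CH_*(I_1)$ by (C1).

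We apply this twice. First, adjoin to a model further variables $\tilde y'=\tilde A\tilde y+\tilde b(u)$ on which $f$ does not depend. Scaling $\tilde b$ to zero leaves the field unchanged and ends in a product flow. By (C2), the shifted index $\CH_{*+k(A)}(I)$ is unaffected. Second, take two models whose fields lie in a ball of fields isolated by $U$. Adjoin the variables of each to the other, and interpolate linearly between the two maps $f$. This shows that their shifted indices agree.

By Lemmas~\ref{lem:compact}(2) and~\ref{lem:approx}(1), we may now define $\CH_*(U,Q)$ as the shifted index of any model whose field is close enough to $Q$. It is locally constant. If $U$ and $U'$ isolate the same set of solutions for $Q$, they do so for all nearby fields by Lemma~\ref{lem:compact}(2), and so they give the same index.
\end{proof}

If $E$ is isolating for $P$, we put $\CH_*(E,P)=\CH_*(U,P)$, with $U$ as in Lemma~\ref{lem:compact}(3). This is locally constant in $P$. It does not change when $R$ or $\Lambda$ is increased, since the same models can be used. The definition does not require $h$ to be Morse.

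\subsection{Homology groups for generic data}

\begin{theorem}\label{thm:main}
Let $\Psi$ be $E$-stable, $E$-tame and transverse up to index $1$ on $E$. Then $E$ contains finitely many connecting orbits of index one, and
\[
\partial_n\partial_{n+1}=0 .
\]
If $E$ is isolating for $\Phi$ and $\Psi$ is sufficiently small, then $\HCF_*(E,\Phi,\Psi)\cong\CH_*(E,\Phi)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the orbits of index one.}
Every nonconstant $u\in H$ has index at least one. Otherwise $T_u$ would be onto, of index at most $0$, with $u'\ne0$ in its kernel. So in Lemma~\ref{lem:chain} the index of $u_n$ is at least $k$, and index one forces $k=1$. Lemmas~\ref{lem:chain} and~\ref{lem:persist}, with $P_n=P$, now show that any sequence of solutions of index one in $H$ has a subsequence within a single orbit. Hence there are finitely many such orbits. Let $v^1,\dots,v^r$ represent them.

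\emph{Step 2: $H$ is isolated.}
Suppose there were solutions $u_n\in X\setminus H$ for $P$, with all translates within $1/n$ of $H$. By Lemma~\ref{lem:chain} infinitely many of them are connecting, and by (I2) all but finitely many lie in $E$. So some lie in $H$, a contradiction. Thus a small closed neighbourhood $U$ of $H$ isolates $P$, with $\Inv(U,P)=H$.

\emph{Step 3: approximation preserves the complex.}
Take $P_n\Rightarrow P$ with models, and let $H_n=\Inv(U,P_n)$. By Lemma~\ref{lem:compact}(1), Lemma~\ref{lem:chain} applies to any sequence $u_n\in H_n$. Arguing by contradiction along subsequences, we find that for large $n$ the set $H_n$ consists of constant critical points and of connecting solutions of index at least one. Its constants are the critical points in $U$, which are those in $H$.

In the same way, by Step~1 and Lemma~\ref{lem:persist}, each element of $H_n$ of index one is a translate of one of the solutions $v_n^1,\dots,v_n^r$ given by that lemma. Conversely, $v^i_n\to v^i$ uniformly, so for large $n$ these solutions lie in $H_n$ and represent distinct orbits. Hence $H_n$ and $H$ have the same generators and the same orbit counts. Fix such an $n$, large enough that also $\CH_*(U,P_n)\cong\CH_*(U,P)$.

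\emph{Step 4: the ordinary differential equation.}
Let $(A,b,f)$ be a model of $P_n$, and let $I$ be the isolated invariant set of \eqref{eq:ode} corresponding to $H_n$. It consists of equilibria $(z,Yz)$ and orbits between them. The linearisation along $(u,Yu)$ is
\[
(w,\eta)\mapsto\big(w'+f_uw+f_y\eta,\ \eta'-A\eta-Db(u)w\big).
\]
Eliminating $\eta$ with the invertible operator $\partial_x-A$ leaves $\partial_x+DP_n(u)$. So the two operators are onto, or invertible, together. By (O) and Lemmas~\ref{lem:fredholm} and~\ref{lem:persist}, the equilibria are hyperbolic and the orbits coming from the $v_n^i$ are transverse.

The equilibria remain hyperbolic when $f$ is replaced by $tf+(1-t)\nabla_gh(u)$, because this is a model of the homotopy \eqref{eq:homotopy} for $P_n$. At $t=0$ the Jacobian is block triangular. Hence $(z,Yz)$ has unstable dimension $m_h(z)+k(A)$.

Thus (C3) applies to $I$, and its complex is $(C_*,\partial)$ with degrees raised by $k(A)$. Therefore $\partial^2=0$, and
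\[
\HCF_*(E,\Phi,\Psi)\cong\CH_{*+k(A)}(I)\cong\CH_*(U,P).
\]

\emph{Step 5: small $\Psi$.}
Let $E$ be isolating for $\Phi$. If $\Psi_n\to0$ and $u_n\in\Inv(E,\Phi+\Psi_n)$, then translates of $u_n$ accumulate only on $\Inv(E,\Phi)$. By Lemmas~\ref{lem:H} and~\ref{lem:chain}, applied to the unperturbed equation, $u_n$ is connecting for large $n$. So for small $\Psi$ we have $H=\Inv(E,P)$, and $\CH_*(U,P)\cong\CH_*(E,P)\cong\CH_*(E,\Phi)$.
\end{proof}

\subsection{Arbitrary data and continuation}

Let $E$ be isolating for $\Phi$, with $h$ not necessarily Morse. Following \cite{BvdB}, one defines $\HCF_*(E,\Phi)$ by perturbing $F$ slightly to make $h$ Morse and then adding a small generic $\Psi$. By Sard's theorem, adding a small linear function to $F$ suffices for the first step. Theorem~\ref{thm:main} and the local constancy of the index give
\begin{equation}\label{eq:HCF}
\HCF_*(E,\Phi)\cong\CH_*(E,\Phi),
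\end{equation}
whatever the choices. In particular, $\HCF_*(E,\Phi_t)$ is constant along any path $\Phi_t$ which is continuous for the supremum norm over $\{\|u\|_\infty\le R\}$ and for which $E$ remains isolating.

\section{A Morse isomorphism}\label{sec:morse}

\begin{definition}[Isolating blocks]
Let $B\subset\R^d$ be a compact $d$-dimensional manifold with corners, whose closed faces are labelled $+$ or $-$. Let $\partial B_\pm$ be the union of the faces labelled $\pm$. We call $B$ an \emph{isolating block} for $\Phi$ if
\[
\pm\,\nu\cdot\Phi(u)(0)>0
\]
for every continuous $u:\R\to B$ with $u(0)$ on a face labelled $\pm$. Here $\nu$ is the outward normal of that face at $u(0)$. We write $E(B)$ for the set of $C^1$ functions with $\overline{u(\R)}\subset\inter B$.
\end{definition}

\begin{theorem}\label{thm:block}
If $B$ is an isolating block for $\Phi$, with $h$ not necessarily Morse, then $E(B)$ is isolating for $\Phi$, and
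\[
\HCF_*(E(B),\Phi)\cong H_*(B,\partial B_-).
\]
\end{theorem}

\begin{proof}
Taking $u$ constant shows that $B$ is a block for $\nabla_gh$. So it is a block for every $\Phi_t=t\Phi+(1-t)\nabla_gh$. No solution for $\Phi_t$ with values in $B$ touches $\partial B$, since at a point of contact $\nu\cdot u'=0$.

By Lemma~\ref{lem:compact}(1) there is therefore a $\delta>0$ such that $\delta$-approximate solutions with values in $B$ keep a distance at least $\delta$ from $\partial B$. This gives (I1), and also (I2) with $W=\{u:u(0)\in\inter B\}$.

The set $U=\{u\in X:u(0)\in B\}$ isolates every $\Phi_t$, so $\CH_*(E(B),\Phi)\cong\CH_*(U,\nabla_gh)$. The field $\nabla_gh$ has a model with $m=0$, namely $u'=-\nabla_gh(u)$. For this flow $B$ is a classical block with exit set $\partial B_-$. Now use (C1) and \eqref{eq:HCF}.
\end{proof}

In \cite[\S8]{BvdB} the nonlocal term is assumed to be smaller than the normal component of $\nabla_gF$ on $\partial B$. Then $B$ is a block for both $\nabla_gF$ and $\Phi$, with the same labels, so the Morse isomorphism stated there is a special case. The global version follows by applying the theorem to each of the large blocks.

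We can now show that (I2) cannot be omitted. The example adapts a familiar failure of $\partial^2=0$ on noncompact surfaces; compare \cite[\S2.1]{Man}.

\begin{example}[Failure without (I2)]\label{ex:counter}
Take $d=2$, $\mu=0$, the Euclidean metric, and $F(u)=\sum_{i=1}^2(u_i^3/3-u_i)$. The unperturbed equation is $u_i'=1-u_i^2$. The critical points
\[
z_2=(-1,-1),\qquad z_1=(1,-1),\qquad z_0=(1,1)
\]
have Morse indices $2$, $1$, $0$. The rectangles
\[
B_1=[-2,2]\times[-\tfrac32,-\tfrac12],\qquad B_2=[\tfrac12,\tfrac32]\times[-2,2]
\]
are isolating blocks. (Corners between faces with the same label may be rounded, to match the definition in \cite{BvdB}.) The block $B_1$ contains the critical points $z_2,z_1$ and has three exit faces. The block $B_2$ contains $z_1,z_0$ and has one. Both have trivial relative homology. So for every small transverse $\Psi$, Theorems~\ref{thm:main} and~\ref{thm:block} give $n(z_2,z_1)=1$ in $E(B_1)$ and $n(z_1,z_0)=1$ in $E(B_2)$.

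Now let $E=E(B_1)\cup E(B_2)$. Translation invariance, boundedness, openness, equality of the two closures and (I1) all pass to finite unions. So $E$, like $E(B_1)$ and $E(B_2)$, is an isolating trajectory neighbourhood in the sense of \cite{BvdB}. Small perturbations preserve this and are $E$-tame. Since $z_2\notin B_2$ and $z_0\notin B_1$, the orbit counts in $E$ are those just found. Hence
\[
\partial\partial z_2=\partial z_1=z_0\ne0 .
\]
The solutions from $z_2$ to $z_0$ that pass close to $z_1$ stay in $B_1\cup B_2$ but in neither block alone, so $E$ misses them.
\end{example}

\section{Detection of heteroclinics}\label{sec:forcing}

Let $\Psi=0$, with $h$ not necessarily Morse. By Lemma~\ref{lem:energy}, every nonconstant solution is a \emph{front}: its limit sets are connected sets of critical points, and they are disjoint because $h(\alpha(u))>h(\omega(u))$.

\begin{theorem}\label{thm:forcing}
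Let $E$ be isolating for $\Phi$, and let $Z$ be a set of hyperbolic constant solutions in $E$. Let $\calW^\pm$ be the set of orbits of fronts in $E$ which tend to a point of $Z$ as $x\to\pm\infty$. Then
\[
2\cdot\#(\calW^-\cap\calW^+)+\#(\calW^-\triangle\calW^+)\ge\#Z-\rank\HCF_*(E,\Phi).
\]
\end{theorem}

\begin{proof}
The left-hand side equals $\#\calW^-+\#\calW^+$, which is at least the number of points of $Z$ that are an end of some front in $E$. So it suffices to show that $\#Z_0\le\rank\HCF_*(E,\Phi)$ for every finite set $Z_0\subset Z$ of points that are not.

Add to $F$ linear functions tending to $0$, so that the resulting $h_n$ are Morse. Choose $\Psi_n\in\bPsi_{h_n}$, with $[\Psi_n]\to0$, so that each of the corresponding complexes computes $\HCF_*(E,\Phi)$. A point $z\in Z_0$ continues to critical points $z_n\to z$ of $h_n$, which lie in $E$ for large $n$ by (I2). Since $\nabla h$ is injective near $z$, the numbers $\rho(z_n)$ are bounded below. Thus a small closed ball $V$ about $z$ contains no other critical point of $h$, and lies in $V_{z_n}$ for large $n$.

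Suppose that, for infinitely many $n$, the point $z_n$ is an end of a nonconstant solution $u_n\in E$ of the perturbed equation. By Lemma~\ref{lem:ends}(2), $u_n$ leaves $V$. After translation, $u_n(0)\in\partial V$ and $u_n$ stays in $V$ on $\R_-$ or on $\R_+$. By Lemma~\ref{lem:compact}(1) and (I1), a subsequence converges to a solution for $\Phi$ in $E$ with the same two properties. By Lemma~\ref{lem:energy} this is a front with an end at $z$, contrary to the choice of $Z_0$.

Hence for large $n$ the generators $z_n$, for $z\in Z_0$, are cycles which occur in no boundary. Their homology classes are linearly independent.
\end{proof}

\end{document}
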